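\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathfrak D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hy}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{Ohm's Law in the DC--Regime for Closed Fermion Chains and its Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Ohm's law at zero frequency for a class of closed, translation invariant, nearest--neighbor chains in which charged fermions interact with neutral spins. The class is parametrized by an arbitrary charge conserving two--site unitary $\Gamma$. At every inverse temperature $\beta$ and every chemical potential, the conductivity measure is absolutely continuous, its density is continuous at low frequencies, and the linear response current to a constant field converges at large times. The DC--conductivity equals $(2/\pi)\tanh\beta$ times the Drude weight of the quantum circuit generated by $\Gamma$. It is strictly positive for continuous families of $\Gamma$, with no integrability assumption on the circuit. For the simplest model we also obtain the heat equation and the Einstein relation. Finally, we prove that no algorithm decides whether a translation invariant nearest--neighbor chain is an Ohmic conductor or an insulator, at any temperature.
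\end{abstract}

\noindent\textbf{MSC2020:} (Primary) 82C70, 82C10; (Secondary) 82C20, 60G55, 03D35

\tableofcontents

\section{Introduction}

\emph{Ohm's law} states that a weak constant electric field drives a steady current proportional to the field. To derive it for a closed quantum system, one has to show that the Green--Kubo integral converges, in infinite volume and at fixed coupling, to a number that is neither zero nor infinite.

The AC--regime is well understood. Conductivity measures were introduced for the Anderson model in \cite{KLM}. Bru and de Siqueira Pedra constructed them for interacting fermions \cite{BP2} and controlled their high frequency tails with Lieb--Robinson bounds for multi--commutators \cite{BP}. These bounds give no information at zero frequency. In \cite[Section 6.1]{BP} the authors single out the DC--regime as a central open problem. They ask for a class of models whose conductivity measure is absolutely continuous, with a density that is continuous at low frequencies and has a limit at zero. We give such a class, and the limit is finite and explicit.

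Rigorous results on this question are scarce. Diffusion is known for one particle coupled to reservoirs \cite{DFP}. A proof for the weakly disordered Anderson model was recently proposed in \cite{Gao}. With interactions, the conductivity of graphene is known at zero temperature \cite{GMP}, and there are lower bounds on diffusion constants \cite{Pr,Do}. For the easy--axis XXZ chain at infinite temperature and zero magnetization, the mean square displacement lies between $ct$ and $Ct\log^2t$, and the existence of the diffusion constant is left open in \cite{Ta}. To our knowledge, the regularity asked for in \cite{BP}, with a non--zero limit, has not been proven for any closed interacting system at positive temperature. Our results hold at all positive temperatures and all fillings.

In our models each flip of two neighboring spins applies a unitary $\Gamma$, or its inverse, to the charged degrees of freedom. Hamiltonians of this form go back to Margolus \cite{Mar} and are standard in quantum computation \cite{NW,BT}. The charges follow the circuit generated by $\Gamma$, with the spins acting as local clocks. In equilibrium a clock advances by a random amount of order $\sqrt t$, so ballistic transport in the circuit becomes diffusive transport in real time.

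The simplest $\Gamma$ gives one of the XXC models of \cite{Maa}, and the mechanism is then single--file diffusion \cite{Ha}. This mechanism has been used to compute diffusion constants for a classical automaton \cite{MKP} and for the infinitely repulsive Hubbard chain \cite{FWK,GHPZ}. See also \cite{MPZD}. These works are the closest to ours, and they rely on a frozen pattern of charges. Here $\Gamma$ is arbitrary, so no pattern is frozen in general. Moreover, we control the current correlation itself, which is needed for the regularity of the conductivity measure. The main tool is a local limit theorem for the clock that can be differentiated twice in time.

The freedom in $\Gamma$ also shows that Ohm's law admits no general effective criterion: we encode the halting problem in the DC--conductivity. Undecidability was known for the spectral gap \cite{CPW} and for thermalization from specially prepared states \cite{SM}. In our case the state is the thermal one, so the construction has to work with every local configuration present at positive density.

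Our class is special. The spins form a free Fermi gas in a co--moving frame, and we prove no stability under general perturbations. Ohm's law for the Hubbard model, or for the disordered interacting fermions of \cite[Section 6.2]{BP}, is not settled here.

The central results are Theorems \ref{ohm}--\ref{undec}. The paper is organized as follows:
\begin{itemize}
\item Section \ref{s2} introduces the models and states the results.
\item Section \ref{s3} expresses charge correlations as circuit correlations at a random time.
\item Section \ref{s4} proves the local limit theorem for this time.
\item Section \ref{s5} derives Ohm's law and the heat equation.
\item Section \ref{s6} proves undecidability.
\end{itemize}

\begin{notation}
\emph{(i)} The constants $C,c\in(0,\infty)$ may change from line to line. They may depend on the model and on $\beta,\mu$, but not on times, positions or volumes.
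\emph{(ii)} We write $\omega(A;B)=\omega(AB)-\omega(A)\omega(B)$, and $A(t)$ for the Heisenberg evolution of $A$.
\emph{(iii)} $\mathcal N_V(\tau)=(2\pi V)^{-1/2}\e^{-\tau^2/2V}$.
\end{notation}

\section{Algebraic Setting and Main Results}\label{s2}

\subsection{Interactions}

Fix $m,r\in\mathbb N$. Each site $x\in\Z$ carries $m$ fermion modes, a neutral $r$--level system, and a neutral spin $1/2$ with ladder operators $S^\pm_x$ and values $s_x=\pm1$. The charge at $x$ is $q_x=\sum_{j=1}^m a^*_{x,j}a_{x,j}$. Let $\mathcal D$ be the algebra generated by the fermions and the $r$--level systems.

A \emph{gate} is a unitary $\Gamma\in\mathcal D_{\{0,1\}}$ that commutes with $q_0+q_1$. Denote by $\Gamma_x$ its translate to $\{x,x+1\}$. The Hamiltonian of the chain $\{1,\dots,L\}$ is
\begin{equation}\label{H}
H_L=-\sum_{x=1}^{L-1}\big(S^+_xS^-_{x+1}\Gamma_x+S^-_xS^+_{x+1}\Gamma_x^*\big).
\end{equation}
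This interaction is even, translation invariant and of range one. For $\beta\in(0,\infty)$ and $\mu\in\R$, let $\varrho_L$ be the Gibbs state of $H_L-\mu\sum_xq_x$. Put
\[
\kappa=\e^{\beta\mu}(1+\e^{\beta\mu})^{-2},\qquad\chi=m\kappa .
\]

\subsection{Conductivity Measure}

A homogeneous field $E(t)$, switched on at $t=0$, adds $-E(t)X_L$ to $H_L$, where $X_L=\sum_xxq_x$. The total current is $J_L=i[H_L,X_L]$. The linear response of the current density is $\int_0^t\Xi_L(t-s)E(s)\dd s$, with
\[
\Xi_L(t)=\frac iL\varrho_L([J_L(t),X_L])=\int\cos(\nu t)\,\mathfrak m_L(\dd\nu).
\]
Let $\mathcal E_j$ be the energies and $\lambda_j$ the Gibbs weights of a common eigenbasis of $H_L$ and the total charge. Then
\begin{equation}\label{mL}
\mathfrak m_L=\frac1L\sum_{j,k}(\lambda_k-\lambda_j)(\mathcal E_j-\mathcal E_k)|(X_L)_{jk}|^2\,\delta_{\mathcal E_j-\mathcal E_k}\ \ge0 .
\end{equation}

The number $\Xi_L(0)$ is a space average of expectations of local observables. By Lieb--Robinson bounds, $\Xi_L'(t)=iL^{-1}\varrho_L([J_L(-t),J_L])$ is such an average of quasi--local observables. All of them are even. A Jordan--Wigner transformation maps (\ref{H}) to a finite range spin chain, which has a unique KMS state \cite{Ar}. Hence $\Xi_L$ converges, locally uniformly, to a continuous function $\Xi$, and $\mathfrak m_L$ converges weakly to a finite measure $\mathfrak m$, the \emph{conductivity measure}.

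The function $\Xi-\Xi(0)$ is the paramagnetic conductivity of \cite[Section 6]{BP}. The restriction of $\mathfrak m$ to $\R\setminus\{0\}$ is the AC--conductivity measure defined there. A constant field $E$ produces the linear response current $E\int_0^t\Xi(s)\dd s$.

\subsection{Drude Weight of a Gate}

Let $\omega$ be the product state on $\mathcal D$ with one--site density matrix proportional to $\e^{\beta\mu q_x}$. It is invariant under all gates, it is tracial on gauge invariant elements, and $\omega(q_x;q_x)=\chi$.

One period of the \emph{circuit} generated by $\Gamma$ applies $\Gamma_x$ for all even $x$, and then for all odd $x$. Let $\alpha$ be the corresponding Heisenberg automorphism of $\mathcal D$. The charge that crosses the bond $\{0,1\}$ in $n$ periods is
\[
W_n=\sum_{j=0}^{n-1}\alpha^j(w),\qquad w=\Gamma^*q_1\Gamma-q_1 .
\]
For local, self--adjoint, gauge invariant $A,B$, set $\hy AB=\sum_{y\in2\Z}\omega(A;\mathrm t_yB)$, where $\mathrm t_y$ is the translation by $y$. This form is positive semidefinite and $\alpha$--invariant. By von Neumann's ergodic theorem, the \emph{Drude weight}
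\begin{equation}\label{drude}
\DD(\Gamma)=\lim_{n\to\infty}\frac1{2n^2}\hy{W_n}{W_n}\in[0,\infty)
\end{equation}
exists. It depends on $\beta$ and $\mu$ only through $\beta\mu$.

\subsection{Main Results}

\begin{theorem}[Ohm's law in the DC--regime]\label{ohm}
Let $\Gamma$ be any gate, $\beta\in(0,\infty)$ and $\mu\in\R$.

\noindent\emph{(i)} Regularity. $\mathfrak m(\dd\nu)=\pi^{-1}\sigma(\nu)\dd\nu$, where $\sigma$ is continuous on $\R\setminus\{-4,4\}$.

\noindent\emph{(ii)} Steady current.
\[
\lim_{t\to\infty}\int_0^t\Xi(s)\,\dd s=\sigma(0)=\frac2\pi\,\DD(\Gamma)\tanh\beta .
\]
\end{theorem}

The next theorem gives gates with $\sigma(0)>0$. To state it, let $\hat q_k=\sum_{x=1}^L\e^{ikx}(q_x-\omega(q_x))$. The relaxation of a weak density modulation is described by
\[
S_L(k,t)=\frac1{\beta L}\int_0^\beta\varrho_L\big(\hat q_k^*\,\hat q_k(t+i\lambda)\big)\dd\lambda .
\]

\begin{theorem}[Ohmic conductors]\label{cond}
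Let $\Gamma$ be a gate, $\beta\in(0,\infty)$ and $\mu\in\R$.

\noindent\emph{(i)} Positivity. Let $y^\pm\in\mathcal D_{\{0\}}$ be self--adjoint, gauge invariant and not both scalar, with translates $y^\pm_x$. If
\begin{equation}\label{stag}
\Gamma^*(y_0^-+y_1^+)\Gamma=y_0^++y_1^- ,
\end{equation}
then
\[
\DD(\Gamma)\ge\frac{\omega(q_0;y^+-y^-)^2}{2\,\omega(y^+;y^+)+2\,\omega(y^-;y^-)} .
\]
\emph{(ii)} Heat equation and Einstein relation. If $\Gamma^*q_1\Gamma=q_0$, then $\DD(\Gamma)=\chi$ and, for every $t>0$,
\[
\lim_{k\to0}\limsup_{L\to\infty}\big|S_L(k,t/k^2)-\chi\e^{-Dt}\big|=0,\qquad
D=\frac{\sigma(0)}{\beta\chi}=\frac{2\tanh\beta}{\pi\beta}.
\]
\end{theorem}

\noindent\textbf{Examples.} For $m=r=1$, the exchange of the two modes gives
\[
H_L=-\sum_x(S^+_xS^-_{x+1}+S^-_xS^+_{x+1})(a^*_xa_{x+1}+a^*_{x+1}a_x+1-q_x-q_{x+1}).
\]
Assertion (ii) applies, and the resistivity is $(\pi/2\kappa)\coth\beta$.

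For $m=3$ and $r=1$, take $y^\pm=n_1-n_2\pm n_3$, with $n_j=a^*_{0,j}a_{0,j}$. The exchange of the third modes satisfies (\ref{stag}). So does its product with any unitary commuting with $q_0+q_1$ and $y_0^++y_1^-$. This is a $400$--dimensional manifold of gates, and $\DD(\Gamma)\ge\kappa/3$ on all of it. Ballistic transport caused by such staggered charges is a known feature of circuits, see for instance \cite{ZL,SDKH}.

\begin{theorem}[Undecidability of Ohm's law]\label{undec}
There is an algorithm that assigns to each Turing machine $\mathsf T$ integers $m,r,\ell$ and a gate with matrix elements in $\{0,\pm1\}$, such that the following holds for all $\beta\in(0,\infty)$ and $\mu\in\R$.

\noindent\emph{(i)} Conductor. If $\mathsf T$ does not halt on the blank tape, then $\sigma(0)\ge\kappa\tanh\beta/(4\pi\ell)$.

\noindent\emph{(ii)} Insulator. If $\mathsf T$ halts, then $\sigma(0)=0$ and $\int\nu^{-2}\mathfrak m(\dd\nu)<\infty$.
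\end{theorem}

Thus, at any fixed $\beta$ and $\mu$, no algorithm decides from the interaction whether $\sigma(0)>0$, and none computes $\sigma(0)$ to a prescribed accuracy. This holds even though the conductivity measure is known to be as regular as in Theorem \ref{ohm}.

Independent copies of the chain on all lattice lines parallel to the axes give translation invariant models on $\Z^d$ with conductivity matrix $\sigma(0)\mathbf 1$. In this weak sense the results hold in every dimension.

\section{Charge Correlations at a Random Time}\label{s3}

\subsection{The Co--Moving Frame}

Identify a spin configuration with the path $h(b)=\sum_{x\le b}s_x$, $0\le b\le L$. Its points $(b,h(b))$ lie in
\[
\mathbb F=\{(b,\tau)\in\Z^2:b+\tau\text{ even}\}.
\]
The operator $S^+_bS^-_{b+1}$ raises a local minimum of $h$ at $b$ by $2$. The endpoint $h(L)$ is conserved.

Every path $h$ is obtained by such moves from the lowest path with the same endpoint. Let $U_h$ be the product of the corresponding gates $\Gamma_b$, with later gates on the left. Moves at $b,b'$ with $|b-b'|\le1$ always occur in the order of their heights, and the gates of any other two moves commute. So $U_h$ does not depend on the chosen sequence of moves. In particular, $U_{h'}=\Gamma_bU_h$ if $h'$ is $h$ raised at $b$. With $U=\sum_h|h\rangle\langle h|\otimes U_h$, we get
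\begin{equation}\label{frame}
U^*H_LU=H^{\rm sp}\otimes\mathbf 1,\qquad H^{\rm sp}=-\sum_x(S^+_xS^-_{x+1}+S^-_xS^+_{x+1}).
\end{equation}
Since $U$ commutes with the total charge, $\varrho_L$ becomes the product of the Gibbs state of $H^{\rm sp}$ and of $\omega$.

Let $\Phi_b=\sum_{x\le b}(q_x-\omega(q_x))$ and fix the endpoint of the paths. Two paths through the same point $(b,\tau)$ are connected by moves at positions $b'\ne b$, whose gates commute with $\Phi_b$. Therefore
\[
\Phi(b,\tau)=U_h^*\Phi_bU_h\qquad\text{with }h(b)=\tau
\]
is well--defined.

\begin{lemma}[Variance of charge differences]\label{vario}
There is an even function $G$ on $\mathbb F$, independent of $L$ and of the endpoint, such that
\[
\omega\big((\Phi(\xi')-\Phi(\xi))^2\big)=G(\xi'-\xi).
\]
The function $R(b,\tau)=G(b,\tau)-\chi|b|$ satisfies
\begin{equation}\label{R}
|R(b,\tau)|\le2\chi|\tau|\,\mathbf 1[|\tau|>|b|],
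\end{equation}
\begin{equation}\label{M}
M(\tau):=\sum_{b:\,(b,\tau)\in\mathbb F}R(b,\tau)=\tfrac12\DD(\Gamma)\tau^2+o(\tau^2),\qquad|\tau|\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi'-\xi=(b,\tau)$. If $|\tau|\le|b|$, some path passes through both points. The difference is then conjugate to a sum of $|b|$ centered charges, and $G=\chi|b|$.

Let $\tau>|b|$, $u=(\tau+b)/2$ and $v=(\tau-b)/2$. Consider the tilted rectangle with bottom corner $\xi$ and top corner $\xi'$. Choose paths $h,h'$ that follow its lower and its upper boundary and agree elsewhere. Then $U_{h'}=U_\square U_h$, where $U_\square$ is a product of $uv$ gates acting on $\tau$ consecutive sites. After relabeling these sites and putting $\tilde q_x=q_x-\omega(q_x)$,
\begin{equation}\label{rect}
U_h\big(\Phi(\xi')-\Phi(\xi)\big)U_h^*=U_\square^*(\tilde q_1+\dots+\tilde q_u)U_\square-(\tilde q_1+\dots+\tilde q_v).
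\end{equation}
The variance of this element depends only on $(b,\tau)$. It is at most $\chi(\sqrt u+\sqrt v)^2\le2\chi\tau$. The case $\tau<-|b|$ follows by exchanging $\xi$ and $\xi'$. This gives (\ref{R}).

Far from the ends of a long chain, take the zigzag path through $(b,0)$ for even $b$ and $(b,1)$ for odd $b$. Raising it at all even and then at all odd positions is one period of the circuit. So, for even $b$, $\Phi(b,0)-\Phi(b,2n)$ equals $\mathrm t_bW_n$, up to a common conjugation. By polarization,
\[
\omega(W_n;\mathrm t_bW_n)=\tfrac12\big(R(b,2n)+R(-b,2n)\big).
\]
Hence $M(2n)=\hy{W_n}{W_n}$, which is (\ref{M}) for even $\tau$, as $M$ is even. By the triangle inequality, $|\sqrt{G(b+1,\tau+1)}-\sqrt{G(b,\tau)}|\le\sqrt\chi$. With (\ref{R}), this yields $|M(\tau+1)-M(\tau)|\le C(1+|\tau|)^{3/2}$, and (\ref{M}) follows for all $\tau$.
\end{proof}

\subsection{Mean Square Displacement}

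Identifying $\varrho_L$ with its density matrix, define the scalar product
\[
\langle A,B\rangle=\tr(\varrho_L^{1/2}A^*\varrho_L^{1/2}B).
\]
Its advantage is that it leads to a probability measure on pairs of paths:
\begin{equation}\label{prob}
\mathbb P_t(h',h)=\frac{|\langle h'|\e^{-(\beta/2+it)H^{\rm sp}}|h\rangle|^2}{\tr\e^{-\beta H^{\rm sp}}} .
\end{equation}
The \emph{random time} is $T_{ab}=h'(b)-h(a)$. The elements $\Phi(\xi)$ commute with the density matrix of $\omega$, and $\omega(\Phi(b,\tau)^2)=\chi b$. So (\ref{frame}) and Lemma \ref{vario} give
\begin{equation}\label{key}
\langle\Phi_a,\Phi_b(t)\rangle=\E_t\,\omega\big(\Phi(a,h(a))\Phi(b,h'(b))\big)
=\chi\min(a,b)-\tfrac12\E_tR(b-a,T_{ab}).
\end{equation}

Up to a conserved element, $X_L=-\sum_b\Phi_b$. Therefore
\begin{equation}\label{FL}
\frac1L\langle X_L(t)-X_L,X_L(t)-X_L\rangle=F_L(t)-F_L(0),\qquad F_L(t)=\frac1L\sum_{a,b=0}^L\E_tR(b-a,T_{ab}).
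\end{equation}
On the other hand, $\lambda_k-\lambda_j=2\sqrt{\lambda_j\lambda_k}\sinh(\beta\nu/2)$ in (\ref{mL}), where $\nu=\mathcal E_j-\mathcal E_k$. Thus
\begin{equation}\label{spec}
F_L(t)-F_L(0)=\int\frac{2(1-\cos\nu t)}{\nu^2}\,\mathfrak s_L(\dd\nu),\qquad
\mathfrak s_L(\dd\nu)=\frac{\nu}{2\sinh(\beta\nu/2)}\,\mathfrak m_L(\dd\nu).
\end{equation}

\section{Local Limit Theorem for the Random Time}\label{s4}

\subsection{Determinantal Structure}

The Hamiltonian $H^{\rm sp}$ is the second quantization of $\varepsilon$, minus the adjacency matrix of $\{1,\dots,L\}$. Put $f=(1+\e^{\beta\varepsilon})^{-1}$ and $\gamma_t=\e^{-it\varepsilon}(2\cosh(\beta\varepsilon/2))^{-1}$. On $\mathbb C^L\oplus\mathbb C^L$, define
\[
K=\begin{pmatrix}1-f&\gamma_t^*\\ \gamma_t&f\end{pmatrix},\qquad\Pi=\Pi_a\oplus\Pi_b ,
\]
where $\Pi_a$ projects on the sites $x\le a$. Then $K$ is the orthogonal projection on the range of the $2L\times L$ matrix $Y$ with blocks $1$ and $\e^{-(\beta/2+it)\varepsilon}$.

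Let $\mathcal S$ consist of the down spins of $h$, in the first copy of the chain, and of the up spins of $h'$, in the second one. The amplitudes in (\ref{prob}) are Slater determinants. Hence $\mathbb P_t$ is proportional to $|\det Y_{\mathcal S}|^2$, where $Y_{\mathcal S}$ consists of the rows of $Y$ labeled by $\mathcal S$. Moreover, $T_{ab}+a+b$ is twice the number of points of $\mathcal S$ selected by $\Pi$. By the Cauchy--Binet formula,
\begin{equation}\label{det}
\varphi(\theta):=\E_t\e^{i\theta T_{ab}}=\e^{-i\theta(a+b)}\det(1+z\Pi K),\qquad z=\e^{2i\theta}-1 .
\end{equation}

So $(T_{ab}+a+b)/2$ is distributed as a sum of independent Bernoulli variables, whose parameters are the eigenvalues of $\Pi K\Pi$. This is a general feature of determinantal processes \cite{HKPV}. Conjugation by $(-1)^x$ exchanges $f$ and $1-f$, so $f_{xx}=1/2$ and $\E_tT_{ab}=0$. The variance is $V=4\|(1-\Pi)K\Pi\|_{\rm HS}^2$. Estimating each Bernoulli factor, we obtain
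\begin{equation}\label{bern}
|\varphi(\theta)|\le\e^{-V\sin^2\theta/2},\qquad
\log\varphi(\theta)=-\tfrac12\theta^2V+O(|\theta|^3V),\qquad
\E_t\e^{yT_{ab}}\le\e^{Cy^2V},
\end{equation}
for real $\theta$, for small $|\theta|$, and for $|y|\le1$, respectively.

The Combes--Thomas estimate gives $|f_{xy}|\le C\e^{-c|x-y|}$ and $|(\gamma_t)_{xy}|\le C\e^{C|t|-c|x-y|}$, uniformly in $L$. Since also $\|\gamma_t\|\le1$, it follows that $V\le C(1+|t|+|b-a|)$. Hence
\begin{equation}\label{tail}
\mathbb P_t(T_{ab}=\tau)\le C\exp\big(-|\tau|(1+|t|+|b-a|)^{-1/2}\big).
\end{equation}

Now let $a$ and $L-a$ tend to infinity at fixed $t$ and $b-a$. After a shift by $a$, the operator $\Pi K\Pi$ converges strongly, and $(1-\Pi)K\Pi$ converges in Hilbert--Schmidt norm. Each cumulant of order at least two is the trace of a polynomial in $\Pi K\Pi$ times
\[
\Pi K\Pi-(\Pi K\Pi)^2=|(1-\Pi)K\Pi|^2 .
\]
So all cumulants converge and, by (\ref{tail}), so does the law of $T_{ab}$. From now on we set $a=0$ and denote the limit law by $\mathrm P(b,\tau,t)$, $(b,\tau)\in\mathbb F$. The bounds (\ref{bern})--(\ref{tail}) pass to the limit.

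In finite volume, $\varphi(\theta)=\langle\e^{i\theta h(a)},\e^{i\theta h(b)}(t)\rangle$. For real $\theta$, H\"older's inequality shows that this function of $t$ is analytic and bounded by $1$ in the strip $|\operatorname{Im}t|<\beta/2$. Thus all time derivatives of $\varphi$ and $\mathrm P$ converge in the limit and are bounded uniformly in $b,\tau,\theta,t$. By the Landau--Kolmogorov inequality on unit intervals,
\begin{equation}\label{LK}
|\partial_t^j\varphi|\le C\sup_{|t'-t|\le1}|\varphi|^{1/2},\qquad
|\partial_t^j\mathrm P|\le C\sup_{|t'-t|\le1}\mathrm P^{1/2},\qquad j=1,2 .
\end{equation}

\subsection{Variance of the Random Time}

In infinite volume, $f$ and $\gamma_t$ are convolution operators with even kernels, and
\[
\gamma_t(x)=\int_{-\pi}^\pi\e^{ipx+2it\cos p}g(p)\frac{\dd p}{2\pi},\qquad g(p)=\frac1{2\cosh(\beta\cos p)} .
\]
Counting the entries of $(1-\Pi)K\Pi$, we find
\begin{equation}\label{V}
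V(b,t)=4\sum_x|x-b|\,|\gamma_t(x)|^2+4\sum_x|x|\,|f(x)|^2 .
\end{equation}
Primes on $V$ denote time derivatives.

\begin{lemma}[Variance and its derivatives]\label{var}
Let $t\ge1$.

\noindent\emph{(i)} $c(t+|b|)\le V(b,t)\le C(t+|b|)$, $|V(b,t)-V(0,t)|\le|b|$, and
\[
\Delta:=\lim_{t\to\infty}\frac{V(0,t)}t=\frac{4\tanh\beta}{\pi\beta}.
\]
\emph{(ii)} $V''=2\re u+v$, where $V'$, $u$, $\partial_tu$ and $v$ are uniformly bounded and, for $|b|\le t$,
\[
|u|\le Ct^{-1},\qquad|\partial_tu-4iu|+|v|\le C(t^{-2}+b^2t^{-3}).
\]
In particular, $|V''|\le Ct^{-1}$ for $|b|\le t$.
\end{lemma}

\begin{proof}
(i) The Heisenberg position operator is the initial one plus $2t\sin p$. So $\sum_x|\gamma_t(x)|^2\delta_{x/t}$ converges weakly, with bounded second moments, to the image of $g^2\dd p/2\pi$ under $p\mapsto2\sin p$. Hence $\Delta=4\int|2\sin p|\,g^2\,\dd p/2\pi$, which is the stated value. The function $V(\cdot,t)$ is even, convex and $1$--Lipschitz, because $g\le1/2$. Therefore $V(b,t)\ge V(0,t)\ge ct$. Jensen's inequality gives $V(b,t)\ge c|b|$.

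(ii) We have $\partial_t\gamma_t(x)=i(\gamma_t(x+1)+\gamma_t(x-1))$. Summation by parts in (\ref{V}) shows that $|V'|\le8\sum_x|\gamma_t(x)|^2$ and that
\[
V''=16\big(|\gamma_t(b)|^2-\re\,\gamma_t(b+1)\overline{\gamma_t(b-1)}\big).
\]
Write $g(p)=g_+(p)+g_+(p+\pi)$, with $g_+$ smooth, real, even, and zero where $\cos p\le-1/2$. Define $\psi$ like $\gamma_t$, with $g_+$ in place of $g$. Then $\gamma_t(x)=\psi(x)+(-1)^x\overline{\psi(x)}$, and $V''=2\re u+v$ with
\[
u=16(-1)^b\big(\psi(b)^2+\psi(b+1)\psi(b-1)\big),\qquad
v=32\big(|\psi(b)|^2-\re\,\psi(b+1)\overline{\psi(b-1)}\big).
\]
These functions and $\partial_tu$ are bounded, so we may assume that $t$ is large.

For $|x|\le3t/2$, the phase has exactly one critical point $p_*=\arcsin(x/2t)$ in the support of $g_+$, and it is uniformly non--degenerate. By stationary phase, the integral with a smooth amplitude $Ag_+$ is $O(t^{-1/2}(|A(p_*)|+t^{-1}))$. In particular,
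\begin{equation}\label{disp}
|\psi(x)|+|\gamma_t(x)|\le Ct^{-1/2},\qquad|x|\le3t/2 .
\end{equation}
Write $\psi(b\pm1)=\psi(b)+\psi_2\pm\psi_1$, where $\psi_1$ and $\psi_2$ correspond to $A=i\sin p$ and $A=\cos p-1$. With $\delta^2=t^{-1}+b^2t^{-2}$, we get $\psi_j=O(t^{-1/2}\delta^j)$. Hence
\[
v/32=|\psi_1|^2-2\re\,\psi(b)\overline{\psi_2}-|\psi_2|^2=O(\delta^2/t).
\]
The operator $\partial_t-2i$ multiplies the amplitude by $2i(\cos p-1)$. So $(\partial_t-2i)\psi(x)=O(t^{-1/2}\delta^2)$ for $|x-b|\le1$, which gives the bound on $\partial_tu-4iu$.
\end{proof}

\subsection{Gaussian Approximation with Two Time Derivatives}

\begin{proposition}[Local limit theorem]\label{llt}
For $t\ge1$, $(b,\tau)\in\mathbb F$ with $|b|\le t$, and $j\in\{0,2\}$,
\[
\big|\partial_t^j\big(\mathrm P(b,\tau,t)-2\mathcal N_{V(b,t)}(\tau)\big)\big|\le Ct^{-1-j}.
\]
\end{proposition}

\begin{proof}
We first differentiate (\ref{det}) in finite volume, for small $|\theta|$. Replace $\Pi$ by
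\[
\e^{it_0\varepsilon}\Pi_a\e^{-it_0\varepsilon}\oplus\e^{it_1\varepsilon}\Pi_b\e^{-it_1\varepsilon},
\]
and $K$ by its value at $t=0$. The determinant is then the original one at $t=t_1-t_0$. Thus $\partial_t=\partial_{t_1}$ and $\partial_t^2=-\partial_{t_0}\partial_{t_1}$. Put
\[
A=i[\varepsilon,\Pi_a]\oplus0,\qquad B=0\oplus i[\varepsilon,\Pi_b],\qquad\mathcal K=K(1+z\Pi K)^{-1}.
\]
Jacobi's formula gives
\begin{equation}\label{jac}
\partial_t\log\varphi=z\tr(B\mathcal K),\qquad\partial_t^2\log\varphi=z^2\tr(B\mathcal KA\mathcal K).
\end{equation}
The operators $A$ and $B$ have norm at most one and are each supported on two sites. So (\ref{jac}) also holds in infinite volume, where $a=0$.

The first expression in (\ref{jac}) is analytic and uniformly bounded on a fixed disc around $\theta=0$. By Taylor's theorem,
\begin{equation}\label{d1}
\partial_t\log\varphi=-\tfrac12\theta^2V'+O(|\theta|^3).
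\end{equation}

The second expression involves only the entries of $\mathcal K$ between the sites $\{0,1\}$ of the first copy and $\{b,b+1\}$ of the second copy. We have $\mathcal K=K-zK\Pi K+O(z^2)$ in norm. The off--diagonal blocks of $K$ and $K\Pi K$ are
\[
\gamma_t\qquad\text{and}\qquad\gamma_t\Pi_0(1-f)+f\Pi_b\gamma_t ,
\]
together with their adjoints. By (\ref{disp}) and the exponential decay of $f$, their relevant entries are $O(t^{-1/2})$. Hence $\tr(BKAK)=O(t^{-1})$ and
\[
\tr(B\mathcal KA\mathcal K)=\tr(BKAK)+O(|\theta|t^{-1}+\theta^2t^{-1/2}+\theta^4).
\]
The coefficient of $\theta^2$ in $\partial_t^2\log\varphi$ is $-V''/2$. Therefore
\begin{equation}\label{d2}
\partial_t^2\log\varphi=-\tfrac12\theta^2V''+O(|\theta|^3t^{-1}+\theta^4t^{-1/2}+\theta^6).
\end{equation}

Combine (\ref{bern}), (\ref{d1}), (\ref{d2}) and Lemma \ref{var} with the identity $\partial_t^2\varphi=\varphi\,(\partial_t^2\log\varphi+(\partial_t\log\varphi)^2)$. For a small fixed $\theta_0$ and $|\theta|\le\theta_0$, this yields
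\begin{align*}
|\varphi-\e^{-\theta^2V/2}|&\le C|\theta|^3t\,\e^{-c\theta^2t},\\
|\partial_t^2(\varphi-\e^{-\theta^2V/2})|&\le C\big(|\theta|^3t^{-1}+\theta^4t^{-1/2}+|\theta|^5+|\theta|^7t\big)\e^{-c\theta^2t}.
\end{align*}
The integrals over $\theta$ of these bounds are $O(t^{-1})$ and $O(t^{-3})$, respectively. Finally,
\[
\mathrm P=\frac1\pi\int_{-\pi/2}^{\pi/2}\e^{-i\theta\tau}\varphi(\theta)\,\dd\theta,\qquad
2\mathcal N_V(\tau)=\frac1\pi\int_\R\e^{-i\theta\tau-\theta^2V/2}\,\dd\theta .
\]
By (\ref{bern}) and (\ref{LK}), the region $|\theta|>\theta_0$ contributes $O(\e^{-ct})$ to both integrals and to their second time derivatives.
\end{proof}

\section{Application to Conductivity Measures}\label{s5}

\subsection{Proof of Ohm's Law}

We need an elementary Tauberian statement.

\begin{lemma}[Continuity of a cosine transform]\label{taub}
Let $\mathcal C$ be continuous on $[0,\infty)$. Assume that $\mathcal C=c_0+2\re(\e^{4it}c_1)+c_2$ for $t\ge1$, with
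\[
|c_j|+t|c_j'|\le Ct^{-1}\quad(j=0,1),\qquad|c_2|\le Ct^{-6/5}.
\]
Assume also that $T^{-1}\int_0^T\dd t\int_0^t\mathcal C(s)\dd s\to A$ as $T\to\infty$. Then
\[
\hat{\mathcal C}(\nu)=\int_0^\infty\mathcal C(t)\cos(\nu t)\,\dd t
\]
converges for $\nu\ne\pm4$, is continuous on $\R\setminus\{-4,4\}$, and $\hat{\mathcal C}(0)=A$.
\end{lemma}

\begin{proof}
Since $\mathcal C=O(t^{-1})$, Hardy's Tauberian theorem \cite{Hardy} gives $\int_0^\infty\mathcal C=A$. The contribution of $c_2$ converges absolutely. After an integration by parts, that of $c_1$ converges locally uniformly for $\nu\ne\pm4$, and that of $c_0$ for $\nu\ne0$.

It remains to treat $c_0$ as $\nu\downarrow0$. By the above, $I(t)=\int_t^\infty c_0$ exists, and it tends to zero. For fixed $\lambda>0$,
\[
\int_1^{\lambda/\nu}c_0\cos\nu t\,\dd t=I(1)\cos\nu-I(\lambda/\nu)\cos\lambda-\nu\int_1^{\lambda/\nu}I(t)\sin\nu t\,\dd t\longrightarrow I(1).
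\]
The integral over $t\ge\lambda/\nu$ is at most $C/\lambda$ in modulus, again by parts. Let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ohm}]
\textbf{1.} By (\ref{R}), (\ref{tail}) and dominated convergence, $F_L(t)$ converges to
\[
F(t)=\sum_{(b,\tau)\in\mathbb F}R(b,\tau)\,\mathrm P(b,\tau,t).
\]
Equation (\ref{spec}) then holds for $F$ and for the weak limit $\mathfrak s$ of $\mathfrak s_L$. In particular, $F'(0)=0$ and
\[
\mathcal C(t):=\int\cos(\nu t)\,\mathfrak s(\dd\nu)=\tfrac12F''(t).
\]
By (\ref{tail}) and (\ref{LK}), the series for $F$ may be differentiated twice term by term.

\textbf{2.} For $t\ge1$ and $j\in\{0,2\}$,
\begin{equation}\label{err}
\sum_{(b,\tau)\in\mathbb F}|R(b,\tau)|\,\big|\partial_t^j\big(\mathrm P(b,\tau,t)-2\mathcal N_{V(b,t)}(\tau)\big)\big|\le Ct^{4/5-j}.
\end{equation}
Indeed, by (\ref{R}), the points with $|\tau|\le t^{3/5}$ satisfy $\sum|R|\le Ct^{9/5}$, and Proposition \ref{llt} applies to them. At all other points with $R\ne0$, we have $|\tau|>\max(|b|,t^{3/5})$. By (\ref{tail}), (\ref{LK}) and Lemma \ref{var}, their contribution decays faster than any power of $t$.

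Define $Q_b(V)=2\sum_\tau R(b,\tau)\mathcal N_V(\tau)$. By (\ref{R}), its derivatives satisfy
\begin{equation}\label{Q}
|Q_b^{(j)}(V)|\le CV^{1/2-j}\e^{-b^2/4V},\qquad V\ge c,\quad0\le j\le3 .
\end{equation}
In all sums over $b$ below, the terms with $|b|>t$ are therefore exponentially small, while $V$ is comparable to $t$ in the other ones.

\textbf{3.} Use (\ref{err}) with $j=0$, and replace $V(b,t)$ by $V_0=V(0,t)$. By Lemma \ref{var} (i) and (\ref{Q}), this replacement costs $O(t^{1/2})$. Then (\ref{M}) gives
\begin{equation}\label{slope}
F(t)=2\sum_{\tau\in\Z}M(\tau)\mathcal N_{V_0}(\tau)+O(t^{4/5})=\DD(\Gamma)\,\Delta\,t+o(t).
\end{equation}

\textbf{4.} By (\ref{err}) with $j=2$,
\[
2\mathcal C(t)=\sum_b\big(Q_b''(V)V'^2+Q_b'(V)V''\big)+O(t^{-6/5}),\qquad V=V(b,t).
\]
Insert $V''=2\re u+v$ and set
\[
c_0=\tfrac12\sum_bQ_b''(V)V'^2,\qquad c_1=\tfrac12\e^{-4it}\sum_bQ_b'(V)\,u .
\]
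By (\ref{Q}) and Lemma \ref{var}, $c_0$ and $c_1$ are $O(t^{-1})$, while $\sum_bQ_b'(V)v=O(t^{-2})$. By the same bounds,
\[
2c_0'=\sum_b\big(Q_b'''V'^3+2Q_b''V'V''\big),\qquad
2\e^{4it}c_1'=\sum_b\big(Q_b''V'u+Q_b'\,(\partial_tu-4iu)\big)
\]
are $O(t^{-2})$. So Lemma \ref{taub} applies. By (\ref{slope}), $A=\DD(\Gamma)\Delta/2$.

\textbf{5.} Since $\mathcal C$ is square integrable, $\mathfrak s$ has the density $\hat{\mathcal C}/\pi$. Hence Assertion (i) holds with
\[
\sigma(\nu)=\frac{2\sinh(\beta\nu/2)}\nu\,\hat{\mathcal C}(\nu),\qquad
\sigma(0)=\frac\beta2\,\DD(\Gamma)\Delta=\frac2\pi\,\DD(\Gamma)\tanh\beta .
\]
Finally,
\[
\int_0^t\big(\Xi(s)-\beta\mathcal C(s)\big)\dd s=\int\sin(\nu t)\,\frac1\nu\Big(1-\frac{\beta\nu/2}{\sinh(\beta\nu/2)}\Big)\mathfrak m(\dd\nu).
\]
The factor multiplying $\sin(\nu t)$ is bounded, and $\mathfrak m$ is finite and absolutely continuous. By the Riemann--Lebesgue lemma, this integral tends to zero. As $\beta\int_0^\infty\mathcal C=\sigma(0)$, Assertion (ii) follows.
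\end{proof}

\subsection{Positivity and the Heat Equation}

\begin{proof}[Proof of Theorem \ref{cond}]
(i) This is Mazur's argument \cite{Maz}. Let $y=y_0^++y_1^-$. By (\ref{stag}), each of the two layers of the circuit exchanges the formal sums $\sum_{x\in2\Z}(y_x^++y_{x+1}^-)$ and $\sum_{x\in2\Z}(y_x^-+y_{x+1}^+)$. So $\alpha(y)-y$ is a null vector of $\hy\cdot\cdot$, and $\hy{W_n}y=n\hy wy$. Again by (\ref{stag}),
\[
\hy wy=\omega(q_1;y_0^-+y_1^+)-\omega(q_1;y_1^-)=\omega(q_0;y^+-y^-).
\]
Since $\hy yy=\omega(y^+;y^+)+\omega(y^-;y^-)$, the Cauchy--Schwarz inequality gives the claim.

(ii) Each gate exchanges the charges of its two sites. So the element (\ref{rect}) is the sum of the last $u$ centered charges minus the sum of the first $v$ ones. Thus $R(b,\tau)=\chi(|\tau|-|b|)_+$, and $\DD(\Gamma)=\chi$ by (\ref{M}).

As functions of time, $S_L$ and $\tilde S_L=L^{-1}\langle\hat q_k,\hat q_k(t)\rangle$ are Fourier transforms of positive measures. The second measure is the first one times $(\beta\nu/2)/\sinh(\beta\nu/2)=1+O(\nu^2)$. The second moment of the first measure is
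\[
(\beta L)^{-1}\varrho_L([\hat q_k^*,[H_L,\hat q_k]])=O(k^2),
\]
because each term of $H_L$ conserves the charge. Hence $S_L-\tilde S_L=O(k^2)$, uniformly in $L$ and in time.

Take differences of (\ref{key}) in $a$ and $b$, and sum by parts. By (\ref{R}) and (\ref{tail}), the boundary terms are bounded uniformly in $L$. We obtain
\[
\lim_{L\to\infty}\tilde S_L(k,t/k^2)=\chi-(1-\cos k)\sum_{(b,\tau)\in\mathbb F}\e^{ikb}R(b,\tau)\,\mathrm P(b,\tau,t/k^2).
\]
As in (\ref{slope}), we may replace $\mathrm P$ by $2\mathcal N_{V(0,t/k^2)}(\tau)$. This changes the sum by $O(|k|^{-8/5})$. What remains is a Riemann sum. If $Z$ is a centered Gaussian variable of variance $\Delta t$, then the limit $k\to0$ equals
\[
\chi-\frac\chi2\,\E\int_\R\e^{ix}(|Z|-|x|)_+\dd x=\chi\,\E\cos Z=\chi\e^{-\Delta t/2}.
\]
It remains to note that $\Delta/2=D$.
\end{proof}

\section{Undecidability of Ohm's Law}\label{s6}

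\subsection{Classical Gates}

A gate is \emph{classical} if it permutes the basis states of the two $r$--level systems and, depending on this basis state, permutes the fermion modes. Its matrix elements lie in $\{0,\pm1\}$. In the state $\omega$, the neutral configuration is i.i.d.\ and uniform, and it evolves autonomously. Given this configuration, the content of each mode follows a definite trajectory. We call it a \emph{token}, whether the mode is occupied or not.

\begin{lemma}[Counting tokens]\label{token}
Let $\Gamma$ be classical and $(b,\tau)\in\mathbb F$ with $b\ge0$. Then $R(b,\tau)=2\kappa\,\E\,\mathsf N(b,\tau)$, where $\mathsf N(b,\tau)$ is the number of tokens that are at a site $\le0$ initially and at a site $>b$ after $\tau$ layers. For $b<0$, the same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Given the neutral configuration, $\Phi(b,\tau)-\Phi(0,0)=\sum_i\eta_i(n_i-\omega(n_i))$. Here the $n_i$ are the occupations of the tokens, which are independent with variance $\kappa$, and $\eta_i\in\{0,\pm1\}$. Exactly $\mathsf N$ coefficients equal $-1$, and $\sum_i\eta_i=mb$. So $G=\kappa(mb+2\E\mathsf N)$.
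\end{proof}

\subsection{The Circuit of a Turing Machine}

\noindent\underline{(i) The machine.} From $\mathsf T$ we compute a deterministic machine $\mathsf M$ with an initial state $\mathsf i$, which is never re--entered, and a final state $\mathsf f\neq\mathsf i$, which has no instruction. Every instruction moves the head. The machine $\mathsf M$ simulates $\mathsf T$ between two end markers, which it moves when it needs more space. It tests each cell at its first visit, and stops outside $\mathsf f$ unless the cell is blank. When $\mathsf T$ halts, it enters $\mathsf f$ on a cell already visited.

Any run from $\mathsf i$ to $\mathsf f$, on any tape, is then a translate of the run on the blank tape. If $\mathsf T$ does not halt, there is no such run. If $\mathsf T$ halts and the run visits $\ell_0$ cells, there is exactly one such run on a tape of $\ell_0$ cells.

\medskip\noindent\underline{(ii) Zones.} The neutral state of a site is either \emph{inert}, or a tape symbol $a$ together with $\triangleright$, $\triangleleft$ or a state $\mathsf p$ of $\mathsf M$. In the last case the site is a \emph{head}, of type $\mathsf H$. A bond is \emph{open} if its types are $\triangleright\triangleright$, $\triangleright\mathsf H$, $\mathsf H\triangleleft$ or $\triangleleft\triangleleft$. The open bonds partition $\Z$ into almost surely finite \emph{zones}, a device used in \cite{KO}.

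A zone contains at most one head, and then has the form $\triangleright\cdots\triangleright\mathsf H\triangleleft\cdots\triangleleft$. It thus holds a configuration of $\mathsf M$ on a finite tape. The move $\mathsf H\triangleleft\leftrightarrow\triangleright\mathsf H$ does not change which bonds are open.

\medskip\noindent\underline{(iii) The circuit.} Each site has four fermion modes: two \emph{tracks} $\mathsf r,\mathsf l$ and two \emph{stores} $\mathsf r',\mathsf l'$. With an instruction $(\mathsf p,a)\to(\mathsf p',a',\text{right})$ we associate the involution of two--site states
\[
(a,\mathsf p)(c,\triangleleft)\longleftrightarrow(a',\triangleright)(c,\mathsf p'),\qquad c\text{ any tape symbol},
\]
and symmetrically for left moves. Whenever the involution acts non--trivially, it also exchanges the stores of the two sites. So a head carries its stored tokens along. One period of the circuit consists of three steps:
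\begin{enumerate}
\item For each instruction in turn, apply its involution on all even bonds, and then on all odd bonds.
\item At each head in state $\mathsf i$, exchange $\mathsf r\leftrightarrow\mathsf r'$ and $\mathsf l\leftrightarrow\mathsf l'$. At each head in state $\mathsf f$, exchange $\mathsf r'\leftrightarrow\mathsf l'$.
\item Shift the track $\mathsf r$ to the right and the track $\mathsf l$ to the left, by exchanging first $\mathsf r_x\leftrightarrow\mathsf l_x$ and then $\mathsf l_x\leftrightarrow\mathsf r_{x+1}$, for all $x$.
\end{enumerate}

\noindent\underline{(iv) Reduction to one gate.} One period is a $2$--periodic circuit with some number $d$ of layers of classical nearest--neighbor gates. Group the sites into blocks of $\ell=2d$ sites. The gates whose past light cone lies in a pair of blocks $(2j,2j+1)$ combine to a classical gate $\Gamma^{(0)}$. The other ones lie within distance $d$ of the boundaries of these pairs. They combine to a classical gate $\Gamma^{(1)}$ on the pairs $(2j+1,2j+2)$.

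Now let each site of the chain (\ref{H}) hold two blocks, an upper and a lower one. Let $\Gamma$ apply $\Gamma^{(0)}$ to the two upper blocks and $\Gamma^{(1)}$ to the two lower ones, and then exchange the upper and the lower block at each site. The circuit generated by $\Gamma$ consists of two independent copies of the circuit (iii), one of them shifted by one block and one layer. The classical gate $\Gamma$ is computable from $\mathsf T$.

\subsection{Conductors and Insulators}

Consider a zone with a head. Its configurations are the vertices of a graph, with one edge for each step of $\mathsf M$ that stays in the zone. Each vertex has at most one successor. So a component that contains a vertex in state $\mathsf f$ is a tree, all of whose vertices lead to that one. We call such a component \emph{accepting}.

Step 1 acts on the vertices as a product of transpositions, one for each edge. It therefore preserves components. On a tree it is a single cycle, since each new transposition merges two cycles of the product of the preceding ones. This is a variant of the reversible tree traversal of \cite{LMT}.

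\begin{proof}[Proof of Theorem \ref{undec}]
(i) Suppose that $\mathsf T$ does not halt. Then no accepting component contains a vertex in state $\mathsf i$. Call a mode \emph{live} if it is a track $\mathsf r$, or a store $\mathsf r'$ in a zone whose configuration is not in an accepting component. The set of live modes does not depend on time.

Accepting zones never exchange tokens with the tracks, and the other zones never exchange $\mathsf r'$ with $\mathsf l'$. So each period permutes the tokens in live modes among themselves. Steps 1 and 2 produce no net flow of these tokens across any bond. Step 3 moves exactly one of them to the right across each bond.

After $n$ periods, at least $n$ of these tokens have therefore passed from the blocks $\le0$ to the blocks $>0$. The blocks $1,\dots,b$ contain at most $2\ell b$ live modes. Hence $\mathsf N(b,2n)\ge n-2\ell b$ for even $b\ge0$. By Lemma \ref{token}, $R\ge0$ and
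\[
M(2n)\ge2\kappa\sum_{j\ge0}(n-4\ell j)_+\ge\frac{\kappa n^2}{4\ell}.
\]
So $\DD(\Gamma)\ge\kappa/(8\ell)$ by (\ref{M}), and Theorem \ref{ohm} gives the assertion.

(ii) Suppose that $\mathsf T$ halts. A zone of length $\ell_0$ then has an accepting component with exactly one vertex in state $\mathsf i$ and exactly one in state $\mathsf f$. Let $n_0$ be its number of vertices. If the zone is in this component, Step 2 finds it in state $\mathsf i$ once every $n_0$ periods, with the head at a fixed site, the \emph{port}. Between two such events, Step 2 finds it in state $\mathsf f$ exactly once. So a token taken from one track at the port is released there, on the opposite track, $n_0$ periods later.

A \emph{mirror} is the following finite pattern. It consists of $n_0$ such zones, separated and surrounded by inert sites. The distances between their ports are multiples of $n_0$, and the $j$--th port is active in the periods $n\equiv j$ modulo $n_0$. A mirror persists for all times.

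A token that enters a mirror from the left does so on the track $\mathsf r$, and it reaches the successive ports in periods that are all congruent modulo $n_0$. It is therefore taken by one port, say the $j$--th, and released on the track $\mathsf l$ after $n_0$ periods. On its way back it passes the other ports in periods congruent to $j$, when they are inactive. So it leaves on the left. The same argument applies to tokens entering from the right. Hence no trajectory visits both sides of a mirror.

In each of the two copies, mirrors occur in disjoint windows of a fixed length independently and with positive probability. Let $b\ge0$. A copy contributes nothing to $\mathsf N(b,\tau)$ if it has a mirror in the blocks $1,\dots,b$. In any case, its contribution is at most $C$ times the distance from $0$ to the far end of the nearest mirror on the left. The case $b<0$ is symmetric. By the Cauchy--Schwarz inequality and Lemma \ref{token},
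\[
0\le R(b,\tau)\le C\e^{-c|b|},\qquad(b,\tau)\in\mathbb F .
\]

Thus $M$ and $F$ are bounded. The first bound gives $\DD(\Gamma)=0$, so $\sigma(0)=0$. Averaging (\ref{spec}) for $F$ over time and using Fatou's lemma, we deduce from the second one that $\int\nu^{-2}\mathfrak s(\dd\nu)<\infty$. The measure $\mathfrak m$ is finite and comparable to $\mathfrak s$ near zero, so $\int\nu^{-2}\mathfrak m(\dd\nu)<\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ar} H. Araki, On uniqueness of KMS states of one--dimensional quantum lattice systems, Commun. Math. Phys. 44 (1975) 1.
\bibitem{BT} N. P. Breuckmann, B. M. Terhal, Space--time circuit--to--Hamiltonian construction and its applications, J. Phys. A 47 (2014) 195304.
\bibitem{BP} J.-B. Bru, W. de Siqueira Pedra, Lieb--Robinson bounds for multi--commutators and applications to response theory, arXiv:1702.08869.
\bibitem{BP2} J.-B. Bru, W. de Siqueira Pedra, From the 2nd law of thermodynamics to AC--conductivity measures of interacting fermions in disordered media, arXiv:1703.02276.
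\bibitem{CPW} T. S. Cubitt, D. P\'erez-Garc\'ia, M. M. Wolf, Undecidability of the spectral gap, Nature 528 (2015) 207.
\bibitem{DFP} W. De Roeck, J. Fr\"ohlich, A. Pizzo, Quantum Brownian motion in a simple model system, Commun. Math. Phys. 293 (2010) 361.
\bibitem{Do} B. Doyon, Diffusion and superdiffusion from hydrodynamic projections, J. Stat. Phys. 186 (2022) 25.
\bibitem{FWK} J. Feldmeier, W. Witczak-Krempa, M. Knap, Emergent tracer dynamics in constrained quantum systems, arXiv:2205.07901.
\bibitem{GHPZ} O. Gamayun, A. Hutsalyuk, B. Pozsgay, M. B. Zvonarev, Finite temperature spin diffusion in the Hubbard model in the strong coupling limit, arXiv:2301.13840.
\bibitem{Gao} Y. Gao, Quantum diffusion at fixed weak disorder in the three--dimensional Anderson model, arXiv:2612.44282.
\bibitem{GMP} A. Giuliani, V. Mastropietro, M. Porta, Universality of conductivity in interacting graphene, Commun. Math. Phys. 311 (2012) 317.
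\bibitem{Hardy} G. H. Hardy, \emph{Divergent Series}, Oxford University Press, 1949.
\bibitem{Ha} T. E. Harris, Diffusion with ``collisions'' between particles, J. Appl. Probab. 2 (1965) 323.
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, Determinantal processes and independence, Probab. Surv. 3 (2006) 206.
\bibitem{KO} J. Kari, N. Ollinger, Periodicity and immortality in reversible computing, MFCS 2008, Lecture Notes in Comput. Sci. 5162, 419.
\bibitem{KLM} A. Klein, O. Lenoble, P. M\"uller, On Mott's formula for the ac--conductivity in the Anderson model, Ann. of Math. 166 (2007) 549.
\bibitem{LMT} K.-J. Lange, P. McKenzie, A. Tapp, Reversible space equals deterministic space, J. Comput. System Sci. 60 (2000) 354.
\bibitem{Maa} Z. Maassarani, The XXC models, Phys. Lett. A 244 (1998) 160.
\bibitem{Mar} N. Margolus, Parallel quantum computation, in \emph{Complexity, Entropy, and the Physics of Information}, Addison--Wesley, 1990.
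\bibitem{Maz} P. Mazur, Non--ergodicity of phase functions in certain systems, Physica 43 (1969) 533.
\bibitem{MKP} M. Medenjak, K. Klobas, T. Prosen, Diffusion in deterministic interacting lattice systems, arXiv:1705.04636.
\bibitem{MPZD} C. P. Moca, O. I. P\^a\c tu, G. Zar\'and, B. D\'ora, Spin--charge subordination in the infinite--$U$ $SU(N)$ Hubbard chain, arXiv:2609.04814.
\bibitem{NW} D. Nagaj, P. Wocjan, Hamiltonian quantum cellular automata in 1D, arXiv:0802.0886.
\bibitem{Pr} T. Prosen, Lower bounds on high--temperature diffusion constants from quadratically extensive almost--conserved operators, Phys. Rev. E 89 (2014) 012142.
\bibitem{SDKH} R. Sharipov, U. Duh, S. W. P. Kim, F. H\"ubner, Kardar--Parisi--Zhang superdiffusion in chaotic quantum circuits, arXiv:2610.07143.
\bibitem{SM} N. Shiraishi, K. Matsumoto, Undecidability in quantum thermalization, Nat. Commun. 12 (2021) 5084.
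\bibitem{Ta} K. Takasan, Microscopic proof of spin transport and crossover exponents in the XXZ chain at infinite temperature, arXiv:2612.51189.
\bibitem{ZL} C. Zhang, M. Levin, Classification of interacting Floquet phases with $U(1)$ symmetry in two dimensions, arXiv:2010.02253.
\end{thebibliography}

\end{document}
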